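\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Log}{Log}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{thmlet}{Theorem}
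\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem*{assumptionI}{Assumption (I)}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Harnack curves and Severi varieties on log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theory of Harnack curves from toric surfaces to all rational surfaces with an anticanonical cycle. In every nef class of positive genus and positive anticanonical degree, and for a suitable real structure, we construct maximal real curves with prescribed orders of contact with the cycle. For general indivisible contact data, we prove that the areas of the ovals identify each component of the space of these curves with a closed orthant, whose faces consist of curves with solitary nodes. It follows that on a general such surface the corresponding logarithmic Severi varieties are nonempty in every genus allowed by adjunction.
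\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A smooth real curve of genus $g$ has at most $g+1$ real components, and Harnack \cite{Har} built plane curves of every degree which attain this bound. His curves, and their analogues on toric surfaces, now have a very complete theory. Mikhalkin \cite{Mik} characterized them by their position relative to the toric boundary, and Mikhalkin--Rullg\aa rd \cite{MR} by the area of their amoebas. Kenyon--Okounkov \cite{KO} showed that plane Harnack curves with fixed boundary points are parametrized by the areas of their $g$ ovals, and Olarte \cite{Ola} extended this to toric surfaces. Setting some of the areas to zero produces nodal curves of every genus.

Toric surfaces are the simplest examples of rational surfaces with an anticanonical cycle. Curves on the other examples amount to curves in toric surfaces with assigned multiple points on the boundary. They include the curves counted by the tropical vertex \cite{GPS} and the cuspidal curves which obstruct symplectic embeddings \cite{MS1}. Amoeba methods are not available for them, and to our knowledge the following two questions have been open:
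\begin{enumerate}[label=(\alph*)]
\item Is there a theory of Harnack curves on these surfaces?
\item Which classes contain irreducible nodal curves of given genus and with given orders of contact with the cycle?
\end{enumerate}

The deformation theory of the curves in (b) is well developed \cite{CH,Vak}, but it does not decide whether they exist. For blowups of the plane, without contact conditions, sufficient criteria appear in \cite{GLS1}. The most recent work concerns rational curves meeting the cycle once, or equivalently rational curves with a cusp at a node of the cycle. McDuff--Siegel determined the possible cusps in $\PP^2$ \cite{MS2}. In \cite{MS3} they classify the curves having no further singularities, on a large class of rational surfaces, and announce a classification allowing further singularities for del Pezzo surfaces of degree at least $5$. In these works the further singularities of the algebraic curves are not required to be nodes.

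In this paper we answer (a), and we use the answer to settle (b) for all indivisible contact data. The rest of the introduction states the results precisely.

\subsection{Maximal curves}

A {\bf Looijenga pair} $(Y,D)$ consists of a smooth complex projective rational surface $Y$ and an anticanonical curve $D$ which is either a cycle of smooth rational curves or an irreducible curve with one node. We call the nodes of $D$ its {\bf corners}, denote its components by $D_k$, and put $U := Y \setminus D$. The pair is {\bf generic} if $U$ contains no smooth rational $(-2)$-curve. Every pair has generic deformations.

Fix a nef class $L \in \Pic(Y)$ with $L\cdot D>0$. Its arithmetic genus is
\[ g := 1+\tfrac12(L^2-L\cdot D). \]
A {\bf contact type} $w=(w_1,\dots,w_s)$ is a list of positive integers, each assigned to a component of $D$, such that those assigned to $D_k$ add up to $L\cdot D_k$. A curve in $|L|$ has type $w$ if it cuts out on $D$ a divisor $\xi=\sum_j w_jp_j$, where the $p_j$ are distinct smooth points of $D$ on the assigned components. The type is {\bf indivisible} if no integer greater than $1$ divides both $L$ and all of the $w_j$.

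Roughly speaking, a {\bf Harnack curve} is a smooth real curve with $g+1$ real components, $g$ of which bound disjoint discs in $U(\R)$, and whose complex orientation is compatible with the logarithmic $2$-form on $U$ (see Definition~\ref{def:harnack}).

\begin{thmlet}[see Proposition~\ref{prop:construct}]\label{thm:A}
Let $(Y,D)$ be a generic Looijenga pair and $L$ a nef class with $L\cdot D>0$ and $g\geq1$. Then $(Y,D)$ deforms to a real pair on which $|L|$ contains Harnack curves of every contact type.
\end{thmlet}

The construction is Harnack's method of small perturbations, with $D$ as the auxiliary curve, run along the adjoint series $L, L+K, L+2K,\dots$. The resulting real pair depends on $L$.

\subsection{Areas of ovals}

Our main result describes the space of Harnack curves. Areas are measured with the logarithmic $2$-form, and a {\bf solitary node} is a real node whose branches are not real.

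\begin{thmlet}[Theorem~\ref{thm:main} and Lemma~\ref{lem:integral}]\label{thm:B}
In Theorem~\ref{thm:A}, fix an indivisible contact type, and choose the real pair and the divisor $\xi$ to be very general. Let $\Hbar$ be the closure of the space of Harnack curves among the real curves which cut out $\xi$. Then the areas of the ovals map each connected component of $\Hbar$ homeomorphically onto $\R_{\geq0}^g$. A curve with exactly $\delta$ vanishing areas is irreducible and has exactly $\delta$ singular points, all of which are solitary nodes.
\end{thmlet}

In particular, each component contains exactly one rational curve.

The idea that areas give local coordinates, because their derivatives are periods, comes from \cite{KO}. The new work is the proof of compactness, for which \cite{KO} relies on amoebas. We use two other tools. First, Stokes' theorem on one half of the curve bounds the time which the Hamiltonian flow of its equation spends near any point, and this excludes all singularities other than solitary nodes. Second, a Harnack curve with small ovals lifts to a cyclic cover in which $D$ unrolls to an infinite chain, and this prevents it from falling into $D$.

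\subsection{Logarithmic Severi varieties}

The {\bf logarithmic Severi variety} $V^\delta(L;w)$ consists of the irreducible curves in $|L|$ of type $w$ which have $\delta$ nodes in $U$ and no other singularities. If it is nonempty then $0\leq\delta\leq g$. Moreover $L$ is then nef and big, unless it is the class of an exceptional curve or of the fiber of a ruling. We prove the converse. A property holds for a {\bf general deformation} of $(Y,D)$ if it holds on a dense Zariski open subset of an irreducible family containing all small deformations of $(Y,D)$.

\begin{thmlet}\label{thm:C}
Let $(Y,D)$ be a generic Looijenga pair, $L$ a nef and big class with $L\cdot D>0$, and $w$ an indivisible contact type. On a general deformation of $(Y,D)$, the variety $V^\delta(L;w)$ is nonempty and smooth of dimension $g-\delta+s-1$ for every $0\leq\delta\leq g$.
\end{thmlet}

There is no restriction on the Picard number of $Y$ or on the intersection form of $D$, which may for instance be negative definite.

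\begin{rmk}
We do not prove Theorems~\ref{thm:B} and \ref{thm:C} for divisible types, where our argument does not exclude nonreduced limits. We also do not decide whether $\Hbar$ is connected.
\end{rmk}

\subsection{Multiple points and cusps}

The first application concerns Harnack's bound on blowups of the plane.

\begin{corlet}\label{cor:D}
Let $m_1\geq\dots\geq m_r\geq0$, with $r\geq3$, and $d$ be integers satisfying
\[ d\geq m_1+m_2+m_3,\qquad 3d>\sum_i m_i,\qquad g:=\tbinom{d-1}{2}-\sum_i\tbinom{m_i}{2}\geq1. \]
Then there is a blowup of $\PP^2$ at $r$ real points on which, for every $0\leq\delta\leq g$, the class $dH-\sum_i m_iE_i$ contains an irreducible real curve having $\delta$ solitary nodes, no other singularities, and $g-\delta+1$ real circles.
\end{corlet}

For the second application, let $(X,N)$ be a generic Looijenga pair with $N$ irreducible. Fix coprime $p,q\geq1$ and a class $\beta$ with $\beta\cdot N=p+q$. Let $\wt X\to X$ be the sequence of corner blowups giving the normal crossing resolution of a branch with contact orders $p,q$ with the two branches of $N$. Put $\wt\beta:=\beta-\sum_i n_ie_i$, where the $e_i$ are the exceptional classes and $(n_i)$ is the weight sequence of $(p,q)$, as in \cite[\S4]{MS1}.

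\begin{corlet}\label{cor:E}
Suppose that $\wt\beta$ is nef, and let $0\leq\delta\leq\frac12(\beta^2-pq+1)$. On a general deformation of $(X,N)$, the class $\beta$ contains an irreducible algebraic curve whose singularities are one $(p,q)$ cusp and $\delta$ nodes. On a suitable real deformation, the curve can be taken to be real with all of its nodes solitary.
\end{corlet}

\section{Harnack curves and their areas}\label{sec:areas}

The goal of this section is Theorem~\ref{thm:main}, which gives Theorem~\ref{thm:B} under an irreducibility assumption. We define Harnack curves in \S\ref{subsec:real} and state the result in \S\ref{subsec:main}. In \S\ref{subsec:modulo} we reduce it to three lemmas, which are proved in \S\ref{subsec:lemmas}.

\subsection{Real Looijenga pairs}\label{subsec:real}

We call a real Looijenga pair {\bf split} if
\begin{itemize}
\item $Y$ is obtained by blowing up real points from $\PP^2$ or a Hirzebruch surface $\FF_n$, with the standard real structure
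\item the components of $D$, its corners, and both branches at each corner are real.
\end{itemize}
Then $Y(\R)$ is connected, and complex conjugation acts as $-1$ on $H_2(Y;\Z)$. Fix a real meromorphic $2$-form $\Omega$ with divisor $-D$. It gives $U(\R)$ an area measure and an orientation, and this orientation reverses across $D$.

The corners cut the real locus of each normalized component of $D$ into two arcs. A {\bf coloring} $(A,B)$ is a choice of one arc in each component. The closures of the chosen arcs form a circle $A$, and those of the other arcs form a circle $B$. These two circles meet exactly at the corners. Near a corner there are real coordinates in which $A$ is the union of the positive half-axes and $B$ is the union of the negative ones.

\begin{definition}
A {\bf sign rule} for a real line bundle $L$ is an orientation of its real part over $Y(\R)\setminus B$ which, relative to a local trivialization at any point of $B$, takes opposite signs on the two sides of $B$. A {\bf boundary section} is a real section $h$ of $L|_D$ which is positive on $A\setminus B$ and whose zeros all lie in $B\setminus A$.
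\end{definition}

Given a sign rule, each real section $f$ of $L$ defines open subsets $\{f>0\}$ and $\{f<0\}$ of $Y(\R)\setminus B$.

Recall that a smooth connected real curve $C$ is {\bf dividing} if $C\setminus C(\R)$ has two components $C^\pm$. Each of these induces a {\bf complex orientation} on $C(\R)$. By the theorems of Harnack and Klein, a curve of genus $g$ has at most $g+1$ real components. If it has $g+1$, then it is dividing, $C^\pm$ are spheres with $g+1$ holes, and any $g$ of the real components are linearly independent in $H_1(C)$.

\begin{definition}\label{def:harnack}
Let $L$ have a sign rule, and let $f$ be a real section restricting to a boundary section on $D$. We call $f$, or its zero set $C$, {\bf Harnack} if $C$ is smooth and connected and the following hold:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item $C(\R)$ has $g+1$ components $O_0,\dots,O_g$, and for $i\geq1$ the {\bf oval} $O_i$ bounds a closed disc $\Delta_i\subset U(\R)$ with $f<0$ on its interior
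\item on $U(\R)$, oriented by $\Omega$, one of the two complex orientations of $C(\R)$ agrees with its orientation as the boundary of $\{f>0\}$.
\end{enumerate}
\end{definition}

Note that the discs are disjoint, and that $C\cap D\subset O_0$.

\subsection{Main result}\label{subsec:main}

Fix a split pair with a coloring, a line bundle $L$ with a sign rule and $g\geq1$, and a boundary section $h$ whose divisor $\xi=\sum_jw_jp_j$ is nonzero.

\begin{assumptionI}
The type $w$ is indivisible, and every complex curve in $|L|$ which cuts out $\xi$ on $D$ is reduced and irreducible.
\end{assumptionI}

Let $\VV$ be the affine space of real sections of $L$ which restrict to $h$. Its tangent vectors are the real sections $\psi$ of $L$ which vanish on $D$. Since $H^0(K_Y)=H^1(K_Y)=0$, for $f\in\VV$ with zero set $C$ the map
\begin{equation}\label{eq:adj}
\psi\longmapsto\omega_\psi:=\Res_C(\psi\,\Omega/f)
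\end{equation}
is an isomorphism from $H^0(Y,L-D)$ onto $H^0(C,\omega_C)$. In particular $\VV$ has dimension $g$ if it is nonempty.

Let $\calH\subset\VV$ be the set of Harnack sections, and let $\Hbar$ be its closure in $\VV$. Along a path of smooth curves in $\VV$ the real components move by an isotopy. The points $p_j$ stay on $O_0$, so the ovals stay in $U(\R)$. Hence $\calH$ is a union of connected components of the locus of smooth curves.

\begin{thm}\label{thm:main}
Under Assumption (I), the areas $a_1,\dots,a_g$ of the discs extend continuously to each connected component of $\Hbar$, and they map it homeomorphically onto $\R_{\geq0}^g$. The singularities of a curve in $\Hbar$ are solitary nodes in $U(\R)$, one for each vanishing area.
\end{thm}

\subsection{Proof modulo lemmas}\label{subsec:modulo}

The following three lemmas are stated under Assumption (I).

\begin{lemma}\label{lem:limit}
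Let $f\in\Hbar$ have zero set $C$. The singular points of $C$ are solitary nodes in $U(\R)$, and $f\geq0$ near each of them. If there are $\delta$ of them, then the rest of $C(\R)$ consists of a circle through the points $p_j$ and $g-\delta$ ovals bounding discs in $U(\R)$.
\end{lemma}

We regard each node as a disc of area zero.

\begin{lemma}\label{lem:coords}
Near any $f\in\Hbar$ the $g$ areas extend to a smooth coordinate system $a_1,\dots,a_g$ on $\VV$, in which $\Hbar=\{a_1,\dots,a_g\geq0\}$.
\end{lemma}

\begin{lemma}\label{lem:escape}
A subset of $\calH$ on which the total area $\sum_ia_i$ is bounded is a bounded subset of $\VV$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Hbar'\to\Hbar$ be the finite covering which records an ordering of the $g$ discs. By Lemma~\ref{lem:coords} the areas define a local homeomorphism $\Hbar'\to\R^g_{\geq0}$. It is proper by Lemma~\ref{lem:escape}, since $\Hbar$ is closed and $\calH$ is dense in it. It is therefore a covering, and it maps each component of $\Hbar'$ homeomorphically onto $\R^g_{\geq0}$.

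Such a component has only one point of total area zero, so it covers the corresponding component of $\Hbar$ with degree one. The last assertion is Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Proofs of lemmas}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Choose $f_n\in\calH$ converging to $f$, with zero sets $C_n$. By Assumption (I), $C$ is reduced and irreducible. Let $q$ be a real singular point of $C$. Choose real coordinates $x,y$ centered at $q$, a real trivialization of $L$, and a small Milnor ball $\BB$ for $C$.

\smallskip
\noindent\emph{Step 1: a time bound.}
On $C_n\cap\BB$ consider the holomorphic form
\[ \eta_n:=\frac{dx}{\partial_yf_n}=-\frac{dy}{\partial_xf_n}. \]
On the real locus it measures time along the Hamiltonian flow of the function $f_n$. Up to a universal sign, this flow orients the curve as the boundary of the set where the function is positive, with respect to $dx\wedge dy$.

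If $q\in U$, then by (H2) the form $\eta_n$ has the same sign on all of $C_n(\R)\cap\BB$ with respect to the complex orientation. If $q\in D$, then $q$ is one of the points $p_j\in B\setminus A$. Crossing $D$ near $q$ reverses both the sign rule and the orientation defined by $\Omega$, so the same conclusion holds. Stokes' theorem on $C_n^+\cap\BB$ now gives
\begin{equation}\label{eq:time}
\int_{C_n(\R)\cap\BB}|\eta_n|\;\leq\;\int_{C_n\cap\partial\BB}|\eta_n|\;\leq\;M.
\end{equation}
Here $M$ is independent of $n$ for $n$ large, because $C$ is smooth along $\partial\BB$ and transverse to it.

\smallskip
\noindent\emph{Step 2: $q$ is a solitary node.}
Suppose that $q$ is not isolated in $C(\R)$. Then $C(\R)$ contains an arc of smooth points ending at $q$. Since $q$ is a zero of the Hamiltonian vector field of $f$, the flow takes infinite time along this arc. Some compact subarc thus takes time greater than $M$. It is a smooth limit of arcs of $C_n(\R)$, which contradicts \eqref{eq:time}. Hence $q$ is isolated.

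For $n$ large, $C_n\cap\BB$ is a Milnor fiber of $q$, so it is connected. It is invariant under conjugation, which exchanges $C_n^+$ and $C_n^-$, so it has real points. Since $q$ is isolated in $C(\R)$, these points form circles which shrink to $q$. By \eqref{eq:time}, each circle is a periodic orbit of period at most $M$.

Now recall that a nonconstant periodic orbit of a vector field with Lipschitz constant $\lambda$ has period at least $2\pi/\lambda$ \cite{Yor}. If the Hessian of $f$ at $q$ were degenerate, an area preserving linear change of coordinates would make its norm less than $\pi/M$. For $n$ large, the Hamiltonian vector field of $f_n$ would then have Lipschitz constant less than $2\pi/M$ on a fixed convex neighborhood of $q$, which is impossible. So the Hessian is nondegenerate. Thus $q$ is a solitary node, and exactly one component of $C_n(\R)$ shrinks to it.

\smallskip
\noindent\emph{Step 3: counting components.}
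Let $\delta$ be the number of real singular points of $C$. By Step 2, the other $g+1-\delta$ components of $C_n(\R)$ converge smoothly to the circles of $C(\R)$, one to each circle. By Harnack's bound, the normalization of $C$ has genus at least $g-\delta$. Therefore $C$ has no further singular points.

Suppose that $O_0$ shrinks to a node. Then $s=1$. Also $w_1=2$, since the two nonreal branches are transverse to $D$. All components of $C_n(\R)$ now bound discs in $Y(\R)$. Adding these discs to $C_n^+$ with suitable orientations gives a $2$-cycle $Z$ satisfying
\[ L=[Z]-\conj_*[Z]=2[Z]. \]
This contradicts indivisibility. Hence each node is the limit of a disc $\Delta_i$, and $f\geq0$ near it. Finally, $C\cap D$ lies on the limit of $O_0$, so the nodes and the remaining discs lie in $U(\R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coords}]
Let $C$ have nodes $q_1,\dots,q_\delta$ and ovals $O_{\delta+1},\dots,O_g$. For $i\leq\delta$, trivialize $L$ positively near $q_i$. Each $f'\in\VV$ near $f$ has a unique critical point near $q_i$. It is a nondegenerate minimum, and we denote its value by $c_i(f')$. The differential of $c_i$ at $f$ is $\psi\mapsto\psi(q_i)$.

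By the Morse lemma with parameters, when $c_i\leq0$ the small disc $\{f'\leq0\}$ has area $-\kappa_ic_i$, where $\kappa_i$ is a smooth positive function near $f$. We put $a_i:=-\kappa_ic_i$. For $i>\delta$ the area $a_i$ is already smooth near $f$, and
\[ da_i(\psi)=\pm\oint_{O_i}\omega_\psi. \]

Suppose that $da_i(\psi)=0$ for all $i$. Then $\psi$ vanishes at the nodes, so $\omega_\psi$ is holomorphic on the normalization of $C$. The normalization has genus $g-\delta$, and the periods of $\omega_\psi$ vanish along $g-\delta$ disjoint and homologically independent circles. Riemann's bilinear relations give $\omega_\psi=0$, and hence $\psi=0$ by \eqref{eq:adj}. Thus $a_1,\dots,a_g$ are local coordinates.

A nearby curve is smooth exactly when all $a_i$ are nonzero. It then has $g+1$ real components exactly when all $a_i$ are positive. So, near $f$, the set $\calH$ is contained in the region $\{a_1,\dots,a_g>0\}$. This region is connected, consists of smooth curves, and meets $\calH$. It therefore coincides with $\calH$ near $f$.
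\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Suppose that $f_n\in\calH$ have total area at most $M$ and that $\|f_n\|\to\infty$. After passing to a subsequence, $f_n/\|f_n\|$ converges to a section $f_\infty\neq0$. Since $f_n|_D=h$ is fixed, the zero set $C_\infty$ of $f_\infty$ contains $D$.

\smallskip
\noindent\emph{Step 1: a torus which misses the discs.}
Choose real coordinates at a corner with $D=\{xy=0\}$, so that $\Omega$ is a unit times $dx\wedge dy/(xy)$. Write
\[ f_\infty=x^k\bigl(u(y)+O(x)\bigr),\qquad u\not\equiv0. \]
Choosing first $r'$ and then $r$ small, we can arrange that $f_\infty$ has no zeros with $0<|x|\leq r$ and $r'/2\leq|y|\leq r'$. For $0<\rho<r$, put
\[ R:=\{\rho\leq|x|\leq r,\ r'/2\leq|y|\leq r'\}\subset Y(\C). \]
The real points of $R$ form four rectangles, and we choose $\rho$ so small that each has area greater than $M$.

For $n$ large, $C_n$ is disjoint from $R$. Each rectangle is then either contained in a disc of $C_n$ or disjoint from all of them, and the first case is excluded by area. Hence the torus
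\[ T:=\{|x|=r,\ |y|=r'\}\subset R \]
is disjoint from $C_n$ and from its discs.

\smallskip
\noindent\emph{Step 2: lifting to a cyclic cover.}
On the polydisc $\{|x|\leq r,\ |y|\leq r'\}$ with $T$ removed, put
\[ \tau:=\frac{1-|x|/r}{(1-|x|/r)+(1-|y|/r')}\in[0,1]. \]
This equals $0$ where $|x|=r$ and $1$ where $|y|=r'$. It therefore extends by zero to a continuous map $\tau:Y\setminus T\to\R/\Z$ which is invariant under conjugation. Let $\wh Y\to Y\setminus T$ be the associated infinite cyclic cover. Since $\tau$ has degree $\pm1$ on a loop going once around the cycle $D$, the preimage $\wh D$ of $D$ is an infinite chain of rational curves.

The restriction of $\tau$ to $C_n$ factors through $C_n/\conj$. This quotient is a sphere with holes, whose first homology is generated by $O_1,\dots,O_g$. These ovals bound discs in $Y\setminus T$, so $\tau$ has degree zero on each of them. Thus $\tau|_{C_n}$ is nullhomotopic, and $C_n$ lifts to $\wh Y$.

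\smallskip
\noindent\emph{Step 3: the limit in the cover.}
Fix a point $z\in\wh D$ over a smooth point of the reduced curve underlying $C_\infty$. Choose lifts $\wh C_n$ which contain points converging to $z$. Their areas, for a K\"ahler form pulled back from $Y$, are all equal. By Bishop's compactness theorem \cite{Bis}, a subsequence converges to a closed analytic curve $\wh C\subset\wh Y$ of finite area.

The curve $\wh C$ lies over $C_\infty$ and passes through $z$, so it contains a component of $\wh D$. Having finite area, it contains only finitely many. There is therefore a node of $\wh D$ at which $\wh C$ contains one branch but not the other. Then $\wh C$ meets the second branch at an isolated point. Isolated intersections of complex curves persist under convergence, so $\wh C_n$ meets $\wh D$ at points converging to this node. This is a contradiction, since $C_n$ meets $D$ only at the fixed smooth points $p_j$.
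\end{proof}

\section{Constructing Harnack curves}\label{sec:construct}

In this section we prove Theorem~\ref{thm:A}. In \S\ref{subsec:seeds} we formulate an inductive hypothesis and show that it survives blowups. The inductive step is in \S\ref{subsec:add} and the base case is in \S\ref{subsec:minimal}. We assemble these in \S\ref{subsec:adjoint}.

\subsection{Seeds}\label{subsec:seeds}

Throughout, $(Y,D)$ is a split pair with a coloring.

\begin{lemma}\label{lem:boundary}
Suppose that $L$ has a sign rule, that $L\cdot D_k\geq0$ for all $k$, and that $L\cdot D>0$. Then $L$ has boundary sections of every contact type.
\end{lemma}

\begin{proof}
Choose points $p_j\in B\setminus A$ on the assigned components, and cut $D$ open at one corner. On the resulting chain, $L$ has a real section with divisor $\sum_jw_jp_j$. Its two values at the cut corner differ by a real factor $\lambda$. The section has no zeros on $A$, and the sign rule orients $L$ continuously along $A$, so $\lambda>0$.

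Identify the arc containing $p_1$ with $\R_{>0}$ by a linear coordinate. Multiplying $p_1$ by $t$ multiplies $\lambda$ by $t^{\pm w_1}$, so there is a position of $p_1$ for which $\lambda=1$. If the other points are chosen generally, the points remain distinct. The section now descends to $D$, and it or its negative is positive on $A\setminus B$.
\end{proof}

\begin{definition}
Let $L$ have a sign rule. A real section $f$ of $L$ is a {\bf seed} if its zero set $C$, which may be empty or disconnected, is smooth and the following hold:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item $f|_D$ is a boundary section with simple zeros, and every component of $C$ is real and meets $D$
\item every component of $C$ is dividing, and its orientation as part of the boundary of $\{f>0\}$ is a complex orientation
\item $\{f<0\}$ has exactly $\chi(L)$ connected components, each an open disc.
\end{enumerate}
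\end{definition}

\begin{lemma}\label{lem:blowup}
Let $\pi:Y'\to Y$ be the blowup of a point of $A$, which may be a corner, and let $D'$ be the induced anticanonical cycle. Then $D'$ has a coloring, and $\pi^*L$ has a sign rule, for which seeds pull back to seeds and Harnack sections pull back to Harnack sections.
\end{lemma}

\begin{proof}
If the point is not a corner, we take the strict transforms of $A$ and $B$. If it is a corner, use coordinates in which $B$ is the union of the negative half-axes. The exceptional circle then consists of an arc of positive slopes and an arc of negative slopes. The sign rule reverses across the first arc, which separates the first and third quadrants, and it does not reverse across the second. We add the first arc to $B$ and the second to $A$.

In both cases $\pi^*\Omega$ has divisor $-D'$ and $\chi(\pi^*L)=\chi(L)$. The curve and the set $\{f<0\}$ are unchanged.
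\end{proof}

\subsection{Adding the boundary}\label{subsec:add}

Let $\theta$ be a real section of $\calO(D)$ defining $D$. Suppose that $L_1$ has a sign rule for the coloring $(A_1,B_1)$, and put
\[ L:=L_1+D,\qquad (A,B):=(B_1,A_1). \]
Declare that on $U(\R)$ the section $\theta f_1$ of $L$ has the same sign as the section $f_1$ of $L_1$. Since $\theta$ vanishes simply along $D$, this defines a sign rule for $L$ and the coloring $(A,B)$.

We will use the following classical fact \cite{Fie}. Consider a real nodal curve whose nodes all have two real branches, and whose normalized components are dividing and carry complex orientations. If these orientations extend to an orientation of a small real smoothing, then the smoothing is dividing and this orientation is complex.

\begin{prop}\label{prop:add}
Suppose that $L_1$ has a seed, that $L\cdot D_k\geq0$ for all $k$, and that $L\cdot D>0$. Then every boundary section $h$ of $L$ extends to a Harnack section. If the zeros of $h$ are simple, this section can be chosen to be a seed.
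\end{prop}

\begin{proof}
Let $f_1$ be a seed for $L_1$, with zero set $C_1$. On each component of $C_1$, the degree of $L_1$ exceeds that of the canonical bundle, by adjunction and (S1). Since $H^1(\calO_Y)=0$, it follows that $H^1(Y,L_1)=0$. Hence $h$ extends to a real section of $L$, which we again denote by $h$. Riemann--Roch gives
\[ \chi(L_1)=g,\qquad \chi(L)=g+L\cdot D, \]
where $g$ is the arithmetic genus of $L$.

For $\eps>0$ small, put
\[ f:=\theta f_1+\eps h. \]
The curve $C_1\cup D$ is connected and nodal. Its nodes lie on $A$, where $h$ does not vanish. Thus the zero set $C$ of $f$ is smooth and connected. The set $\{f<0\}$ has two kinds of pieces.

First, let $Q$ be one of the $g$ components of $\{f_1<0\}$. Its closure meets $D$ only along $A$, where $h>0$. Near a node of $C_1\cup D$, in a trivialization which is positive along $A$, the section $f$ has the Morse normal form $xy+\eps'$ with $\eps'>0$, and $Q$ fills quadrants on which $xy<0$. So the perturbation rounds the corners of $Q$ and pushes it off $D$. The result is the interior of a closed disc in $U(\R)$. This gives $g$ ovals.

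Second, $\theta f_1$ is positive on both sides of $B\setminus A$, while $h$ has opposite signs on the two sides. Hence $f<0$ on a thin strip along one side of $B$. At each corner the strip runs through the quadrant between the two halves of $B$, and it is pinched at the zeros of $h$. Its outer edge is one further circle $O_0$. This proves (H1). If the zeros of $h$ are simple, the strip consists of $L\cdot D$ open discs, which proves (S3).

It remains to check orientations. Orient $C(\R)$ as the boundary of $\{f>0\}$. Near $C_1$ this agrees with the boundary orientation of $\{f_1>0\}$, which is complex by (S2).

Near a component $D_k$, the residue of $\Omega$ is a real multiple of $dz/z$, where the corners are $z=0$ and $z=\infty$. It directs both arcs of $D_k(\R)$ from one corner to the other. A thin strip adjacent to $D_k$, oriented by $\Omega$, induces this direction on its outer edge, whichever side of $D_k$ it lies on. (Here we have fixed the sign of the residue suitably.) Along $A$ the strip between $C$ and $D$ lies in $\{f>0\}$, and along $B$ it lies in $\{f<0\}$. Thus our orientation follows the residue along one arc and opposes it along the other. This is an orientation of the circle $D_k(\R)$, and so it is a complex orientation of the normalization of $D_k$.

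The fact recalled above now gives (H2) and (S2). Finally, (S1) holds when the zeros of $h$ are simple, and $f/\eps$ is the required extension of $h$.
\end{proof}

\subsection{The base case}\label{subsec:minimal}

On $\FF_n$ we denote by $S_0$ a section of square $-n$, by $S_\infty$ a disjoint section, and by $F$ a fiber.

\begin{lemma}\label{lem:minimal}
Let $(Y_0,D_0)$ be a generic pair with $Y_0=\PP^2$ or $\FF_n$, and let $L_0$ be nef. There is a split real anticanonical cycle on $Y_0$, whose components have the same classes as those of $D_0$, for which $L_0$ has a seed with respect to some coloring and sign rule. The same holds for all nearby real cycles with these classes.
\end{lemma}

\begin{proof}
\emph{The toric boundary.}
Let $P$ be the polygon of $L_0$, possibly degenerate. Give a Laurent polynomial its usual sign on three of the quadrants of $(\R^*)^2$, and the opposite sign on $\{x<0,\ y<0\}$. For $u=(i,j)\in\Z^2$, the monomial
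\[ \mu_u:=(-1)^{ij}x^iy^j \]
is then negative on exactly one quadrant $Q_u$. If $u$ lies on the face of $P$ corresponding to a toric divisor, then $\mu_u$ generates $L_0$ along its open orbit. The sign convention therefore reverses across exactly one of the two arcs of this divisor, namely the arc adjacent to $Q_u$. This defines a coloring and a sign rule.

If $P$ is a point, then $f=1$ is a seed. If $P=[0,k]\times\{0\}$, then $f=\prod_{i=1}^k(x+i)$ is a seed. In this case $\{f<0\}$ consists of $k+1$ strips, lying alternately in the two quadrants with $x<0$, and (S2) is immediate.

If $P$ is two-dimensional, put $f=\sum_{u\in P\cap\Z^2}t^{\nu(u)}\mu_u$, where $\nu$ is a convex function inducing a unimodular triangulation and $t>0$ is small. This is the patchworking construction of a simple Harnack curve \cite{IV,Mik}. The curve is smooth, connected and dividing, and it meets the toric boundary transversely at real points. The map $\Log=(\log|x|,\log|y|)$ sends each half of the curve homeomorphically onto the interior of its amoeba, and the real locus onto the boundary \cite{Mik,MR}. The complementary regions of the amoeba are discs indexed by $u\in P\cap\Z^2$, and $\{f<0\}$ is the union of their lifts to the quadrants $Q_u$. Since $\Omega=d\log x\wedge d\log y$, properties (S1)--(S3) follow.

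\smallskip
\noindent\emph{Other cycles.}
We claim that the classes of the components of $D_0$ are obtained by grouping the toric cycle into consecutive chains. This is clear on $\PP^2$. On $\FF_n$ we have $D_0\cdot F=2$, so $D_0$ consists of $v\leq2$ fibers together with two sections or one bisection. If $S_0\subset D_0$, the other section has class $S_\infty+(2-v)F$. Otherwise $0\leq S_0\cdot D_0=2-n$, and genericity gives $n\leq1$. In this case the remaining possibilities have $v\leq1$, with either a bisection of class $-K-vF$ or two sections of classes $S_0+F$ and $S_\infty+(1-v)F$. This proves the claim.

Now recall Brusotti's theorem \cite{Bru,GLS2}: if all components of a real nodal curve on a rational surface have positive anticanonical degree, then its real nodes can be independently smoothed, in prescribed ways, or retained. Apply this to the toric cycle, with $S_0$ omitted when $n\geq2$, so as to merge the required chains. We smooth each of the corners concerned in the way which joins the two halves of $A$ to each other and the two halves of $B$ to each other.

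The new cycle has a coloring close to $(A,B)$, and we move the sign rule along with $B$. The curve $\{f=0\}$ avoids the corners and is transverse to the cycle. So the configuration formed by $B$ and $\{f=0\}$ changes by a small isotopy, and $f$ is still a seed. The same argument applies to nearby cycles.
\end{proof}

\subsection{The adjoint series}\label{subsec:adjoint}

Let $(Y,D)$ be a generic complex pair. Call a class $L$ {\bf admissible} if it is nef and either $L=0$ or $L\cdot D>0$. By the cone theorem for surfaces, an admissible class satisfies at least one of the following.

\begin{enumerate}[label=(\roman*)]
\item There is a $(-1)$-curve $E$ with $L\cdot E=0$. Then $E$ either meets $D$ transversely at one point or is a component of $D$. Contracting it gives a generic pair, and $L$ is the pullback of an admissible class.
\item $L_1:=L+K$ is nef. Then $L\neq0$, and $L_1$ is admissible. Indeed, if $L_1\cdot D=0$ then $D^2=L\cdot D>0$, and the Hodge index theorem gives $L_1=0$.
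\item $Y=\PP^2$ and $\deg L\leq2$, or $Y=\FF_n$ and $L\cdot F\leq1$.
\end{enumerate}

Step (i) lowers the Picard number, and step (ii) lowers the degree of $L$ with respect to an ample class. So after finitely many steps we reach a triple $(Y_0,D_0,L_0)$ as in (iii).

This gives a family of pairs. The cycles on $Y_0$ with the same component classes as $D_0$ form a smooth irreducible variety. It is open in a product of linear systems if $D_0$ is reducible, and it is open in a projective bundle over the position of the node otherwise. We label the components, corners and branches, and take the connected component of the resulting \'etale cover which contains $D_0$. We then repeat the blowups, letting each center which is not a corner vary along its component. Let $\calT$ denote the resulting parameter space.

The variety $\calT$ is smooth and irreducible. Exceptional curves persist under small deformations, and $Y_0$ does not change, since it is either rigid or has $S_0\subset D_0$. Hence $\calT$ contains all small deformations of each of its members. Any labeling of a split real cycle is real, so $\calT$ is defined over $\R$ by Lemma~\ref{lem:minimal}.

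\begin{prop}\label{prop:construct}
Let $L$ be nef, with $L\cdot D>0$ and $g\geq1$. There is a nonempty open subset $\calT^+\subset\calT(\R)$ consisting of split pairs, with colorings and sign rules for $L$, on which every boundary section of $L$ extends to a Harnack section.
\end{prop}

\begin{proof}
Start with a real cycle and a seed for $L_0$ given by Lemma~\ref{lem:minimal}, and reverse the steps above. To reverse a step (i), blow up the relevant corner or any point of the arc $A$ in the relevant component, and apply Lemma~\ref{lem:blowup}. To reverse a step (ii), apply Lemma~\ref{lem:boundary} and Proposition~\ref{prop:add}. The hypotheses of these two results involve only intersection numbers, so they carry over from the complex pair. All of our choices range over open sets.

Step (i) does not change the genus, and the nonzero classes in (iii) have genus at most zero. Since $g\geq1$, step (ii) occurs at least once. At the last application of Proposition~\ref{prop:add} we may use any boundary section. The subsequent blowups have centers on $A$, so they identify boundary sections and preserve Harnack sections.
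\end{proof}

Together with Lemma~\ref{lem:boundary}, this proves Theorem~\ref{thm:A}.

\section{From Harnack curves to Severi varieties}

In \S\ref{subsec:integral} we verify Assumption (I) for very general data, which completes the proof of Theorem~\ref{thm:B}. In \S\ref{subsec:final} we deduce Theorem~\ref{thm:C} and the corollaries.

\subsection{Irreducibility for very general data}\label{subsec:integral}

For a Looijenga pair $(Y',D')$, let $\Lambda\subset\Pic(Y')$ be the lattice of classes orthogonal to all components of $D'$. Restriction to $D'$ defines the {\bf period point} $\varphi\in\Hom(\Lambda,\C^*)$, where we identify $\Pic^0(D')$ with $\C^*$. We use the local Torelli theorem: the period map from the versal deformation space of $(Y',D')$ to $\Hom(\Lambda,\C^*)$ is a local isomorphism (see \cite{Loo}, \cite[\S3]{Fri}, and \cite{GHK}).

Fix $L$ and a contact type $w$. Let $\calT'$ parametrize a member of $\calT$ together with distinct smooth points $p_1,\dots,p_s$ on the assigned components of its cycle. Let $\calP\subset\calT'$ be the locus where $L|_D\cong\calO_D(\sum_jw_jp_j)$. Moving $p_1$ shows that $\calP$ is a smooth hypersurface.

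\begin{lemma}\label{lem:integral}
If $w$ is indivisible, then Assumption (I) holds outside a countable union of nowhere dense analytic subsets of $\calP$. In particular, it holds on a dense subset of $\calP(\R)$.
\end{lemma}

\begin{proof}
Let $(Y',D')$ be the blowup at $p_1,\dots,p_s$, with exceptional curves $G_j$, and put
\[ \lambda:=L-\sum_jw_jG_j\in\Lambda. \]
This class is primitive, and $\calP=\{\varphi(\lambda)=1\}$. The period map is open on $\calT'$, because $\calT'$ contains all small deformations of its members. Hence, for $\gamma\in\Lambda\setminus\Z\lambda$, the function $\varphi(\gamma)$ is not identically $1$ on any open subset of $\calP$. Outside the loci $\{\varphi(\gamma)=1\}$ we have $\ker\varphi=\Z\lambda$.

Now suppose that a curve cutting out $\sum_jw_jp_j$ decomposes as $C'+C''$, with $C',C''$ effective and nonzero. Then $C'$ cuts out a divisor $\sum_jv_jp_j$, and $[C']-\sum_jv_jG_j$ lies in $\ker\varphi$. So $[C']$ is an integer multiple of $L$. This is impossible, since its degree with respect to an ample class lies strictly between $0$ and that of $L$.

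The last assertion follows from Baire's theorem, since $\calP(\R)$ is a totally real submanifold of maximal dimension in $\calP$.
\end{proof}

\subsection{Completion of the proofs}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $g\geq1$. Let $\calP^+\subset\calP(\R)$ be the open subset which lies over $\calT^+$ and on which all $p_j$ lie in $B$. It surjects onto $\calT^+$ by Lemma~\ref{lem:boundary}.

At every point of $\calP^+$ we have $\calH\neq\varnothing$, by Proposition~\ref{prop:construct}. On a dense subset of $\calP^+$, Lemma~\ref{lem:integral} allows us to apply Theorem~\ref{thm:main}. A curve with exactly $\delta$ vanishing areas then lies in $V^\delta(L;w)$. So the set of points of $\calT$ at which $V^\delta(L;w)\neq\varnothing$ contains a dense subset of $\calT^+$, and is therefore Zariski dense. It is also constructible, so it contains a dense Zariski open set.

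If $g=0$, take a very general point of $\calP$. There $L$ is still nef and big, so $H^1(L+K)=0$ by Kawamata--Viehweg vanishing. Hence $\sum_jw_jp_j$ is cut out by a member of $|L|$. This curve is reduced and irreducible by Lemma~\ref{lem:integral}, and it is smooth because $g=0$.

For the dimension, note that the divisors $\xi$ of type $w$ in the class $L|_D$ form a smooth variety of dimension $s-1$. Since $H^1(L+K)=0$, the curves cutting them out form an affine bundle of rank $g$ over it. The nodes of an irreducible nodal curve impose independent conditions on its dualizing sheaf. By \eqref{eq:adj}, $V^\delta(L;w)$ is thus smooth of codimension $\delta$ in this bundle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Blow up $r$ very general points of a nodal cubic, and let $D$ be its strict transform. This is a generic pair. The class $L=dH-\sum_im_iE_i$ is a nonnegative combination of the nef classes $H$, $H-E_1$, $2H-E_1-E_2$ and the classes
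\[ 3H-E_1-\dots-E_k=D+E_{k+1}+\dots+E_r,\qquad 3\leq k\leq r. \]
Since $L\cdot D>0$ and $L\cdot E_i\geq0$, it follows that $L$ is nef.

Apply Theorem~\ref{thm:B} to the type $w=(1,\dots,1)$. On a very general member of $\calT^+$, the classes $E_i$ are still represented by disjoint exceptional curves. These are real because the pair is split, and contracting them gives $\PP^2$ with $r$ real points. Lemma~\ref{lem:limit} describes the real locus of the resulting curves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Let $\wt D$ be the anticanonical cycle of $\wt X$. By \cite[\S4]{MS1}, the class $\wt\beta$ has intersection number $1$ with the last exceptional curve and $0$ with the other components of $\wt D$. Moreover, a curve in this class which contains no component of $\wt D$ projects to a curve in class $\beta$ with a $(p,q)$ cusp at the node of $N$.

We have $\wt\beta^2=\beta^2-pq=2g-1$. Since $\wt\beta$ is nef, it follows that $g=\frac12(\beta^2-pq+1)\geq1$ and that $\wt\beta$ is big. Now apply Theorems~\ref{thm:B} and \ref{thm:C} to $(\wt X,\wt D)$ with $w=(1)$, and blow down.
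\end{proof}

\end{document}
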